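\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\title{On the Rationality and Stable Rationality of Fano-Enriques Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no Fano-Enriques threefold covered by a smooth intersection of three quadrics is rational. This completes the proof of a conjecture of Cheltsov, and with it the solution of the rationality problem for Fano-Enriques threefolds with smooth canonical covering. We show that a very general member of each of the three non-rational families is not stably rational. We also show that one of them, the family of classical Enriques threefolds, has a stably rational member.
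\end{abstract}

\maketitle

\section{Introduction}
All varieties are projective and defined over $\CC$, unless another ground field is named.

The following class of varieties grew out of G.~Fano's study of threefolds having an Enriques surface as a hyperplane section.

\begin{definition}
A {\itshape Fano-Enriques threefold} is a threefold $X$ with canonical singularities such that $-K_X$ is not Cartier, but is $\mathbb{Q}$-linearly equivalent to an ample Cartier divisor $H$.
\end{definition}

The class $K_X+H$ has order two. It defines the {\itshape canonical covering} $\pi\colon V\to X$, where $V$ is a Gorenstein Fano threefold and the covering involution $\sigma$ has finitely many fixed points. Conversely, an involution of a smooth Fano threefold with a non-empty finite fixed locus has a Fano-Enriques quotient. L.~Bayle \cite{Bay} found the fourteen families in which $V$ is smooth. Eleven of them consist of rational varieties.

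\begin{theorem}[{\cite[Corollary 18]{Che}}]\label{list}
If $V$ is smooth, then $X$ is rational, except possibly when $V$ is
\begin{itemize}
\item[\textup{i)}] a double covering of a quadric branched in a surface of degree $8$;
\item[\textup{ii)}] a complete intersection of three quadrics in $\P^6$;
\item[\textup{iii)}] a double covering of $\P^1\times\P^1\times\P^1$ branched in a surface of degree $(2,2,2)$.
\end{itemize}
\end{theorem}

In these cases we say that $X$ has {\itshape type} i), ii) or iii). Smoothness of $V$ is part of this definition. Type iii) contains the normalisations of the classical Enriques sextic threefolds.

\begin{conjecture}[{\cite[Conjecture 19]{Che}}]\label{conj}
No threefold of type \textup{i)}, \textup{ii)} or \textup{iii)} is rational.
\end{conjecture}

For a general threefold of type iii) this goes back to L.~Picco Botta and A.~Verra \cite{PV}. A.~Sarikyan \cite{Sari} proved it for every threefold of type i) and for a general threefold of type ii). Recently L.~Cavenaghi, L.~Katzarkov, D.~Pomerleano and Zh.~Zhang used quantum cohomology to prove Shokurov's conjecture on conic bundles. They deduced that no Enriques threefold with smooth canonical covering is rational \cite[Theorem 6.1]{CKPZ}. Our first result settles what is left.

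\begin{maintheorem}\label{main1}
Every Fano-Enriques threefold of type \textup{ii)} is non-rational, and Conjecture \ref{conj} holds.
\end{maintheorem}

For a general $X$ of type ii), Sarikyan obtained a conic bundle over a del Pezzo surface of degree $2$ by a sequence of flops. We write this conic bundle as a fibre product, which needs no generality assumption. We also give a short proof for type iii) by Prym varieties. Type i) is quoted from \cite{Sari}.

For very general members, non-rationality can be strengthened.

\begin{maintheorem}\label{main2}
A very general Fano-Enriques threefold of type \textup{i)}, \textup{ii)} or \textup{iii)} is not stably rational. More precisely, its resolution is not universally $\mathrm{CH}_0$-trivial.
\end{maintheorem}

Here the generality assumption cannot be removed.

\begin{maintheorem}\label{main3}
There exists a stably rational Fano-Enriques threefold of type \textup{iii)}.
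\end{maintheorem}

\begin{corollary}
For Fano-Enriques threefolds with smooth canonical covering:
\begin{itemize}
\item[\textup{1)}] $X$ is rational if and only if it is not of type \textup{i)}, \textup{ii)} or \textup{iii)};
\item[\textup{2)}] a very general member of any of the fourteen families is stably rational if and only if it is rational;
\item[\textup{3)}] rationality is constant in each family, while stable rationality is not always so.
\end{itemize}
\end{corollary}

The fibre product description also applies to singular intersections of three quadrics. Theorem \ref{singular} decides exactly when $X$ is rational if arbitrary terminal Gorenstein points are allowed besides the eight quotient points.

Main Theorem \ref{main2} is the analogue of a theorem of B.~Hassett and Yu.~Tschinkel on smooth Fano threefolds \cite{HT}, and is likewise proved by degenerating to varieties of Artin--Mumford type. Main Theorem \ref{main3} uses a theorem from the recent preprint \cite{TZ}, and Theorem \ref{singular} uses \cite{CKPZ}. Main Theorems \ref{main1} and \ref{main2} use neither. We do not know whether stably rational threefolds of type i) or ii) exist.

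\section{The Intersection of Three Quadrics}

\subsection{Obstructions to Rationality}
We first collect the tools used throughout the paper. A reference for conic bundles is \cite{Pro}.

Let $B$ be a smooth rational surface. A class $\alpha\in\Br(\CC(B))[2]$ has a {\itshape residue} in $\CC(C)^*/\CC(C)^{*2}$ along each irreducible curve $C\subset B$. The curves with non-trivial residue form its {\itshape ramification curve}. By \cite[\S3]{AM}, the residues determine $\alpha$. Moreover, a finite collection of residues comes from a class if and only if it satisfies the {\itshape reciprocity law}: at each point of $B$, the sum of the orders of the residues on all branches through this point is even.

A conic over a field is determined by its Brauer class. This class generates the kernel of the pull-back of Brauer groups to the function field of the conic.

A conic bundle $Y\to B$ is {\itshape standard} if $Y$ and $B$ are smooth and preimages of irreducible curves are irreducible, or equivalently the relative Picard rank is $1$. Its degeneration curve $\Delta$ is then nodal and equals the ramification curve of the generic fibre. The residues define a double covering $\widetilde\Delta\to\Delta$, ramified exactly on the branches at the nodes. Every such covering of a nodal curve on $B$ comes from a standard conic bundle, and every conic over $\CC(B)$ has a standard model over some blow-up of $B$; see \cite{Sark} and \cite[\S3]{Pro}.

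\begin{theorem}[{\cite{CG,Bea77,Sho}, see \cite[\S7]{Pro}}]\label{prym}
Let $Y\to B$ be a standard conic bundle over a rational surface, with $p_a(\Delta)\geq5$. Assume that
\begin{equation}\label{S}
|\Delta_1\cap\Delta_2|\geq4\quad\text{for every non-trivial decomposition }\Delta=\Delta_1+\Delta_2.
\end{equation}
If $Y$ is rational, then $\Delta$ is hyperelliptic, trigonal, quasi-trigonal or a plane quintic.
\end{theorem}

Hyperelliptic and trigonal curves are those with a finite map to $\P^1$ of degree $2$ and $3$ respectively. A quasi-trigonal curve is a hyperelliptic curve with two smooth points glued.

\begin{corollary}\label{trisecant}
Assume that \eqref{S} holds, $p_a(\Delta)\in\{5,7\}$, the sheaf $\omega_\Delta$ is very ample, and no three distinct points of the canonical image of $\Delta$ are collinear. Then $Y$ is not rational.
\end{corollary}
\begin{proof}
The trace of a section of $\omega_\Delta$ along a finite map to $\P^1$ vanishes. So a general fibre of such a map imposes dependent conditions on $|\omega_\Delta|$, which excludes the degrees $2$ and $3$. On a quasi-trigonal curve, the sections vanishing at the glued point are the canonical sections of the hyperelliptic curve. So this point and a general hyperelliptic pair would be collinear. Finally, a plane quintic has genus $6$.
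\end{proof}

For stable rationality we use the specialisation method.

\begin{theorem}[{\cite[Theorem 2.1]{Voi}, \cite[Th\'eor\`emes 1.14, 2.3]{CP}}]\label{special}
Consider a flat projective family of threefolds over an irreducible base, with smooth general fibre. Suppose that some fibre is irreducible, has only ordinary double points, and has a resolution with non-zero Brauer group. Then a very general fibre is not universally $\mathrm{CH}_0$-trivial, and hence is not stably rational.
\end{theorem}

\begin{lemma}\label{purity}
Let $Y_0$ be a threefold with only ordinary double points and points of type $\frac12(1,1,1)$. A class in $\Br(\CC(Y_0))$ with trivial residues along all prime divisors of $Y_0$ belongs to the Brauer group of a resolution of $Y_0$.
\end{lemma}
\begin{proof}
Blow up the singular points. The exceptional divisors are disjoint copies of $\P^1\times\P^1$ and $\P^2$, and the class is unramified outside them. Its residues therefore define \'etale coverings of these simply connected surfaces, so they are trivial.
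\end{proof}

\subsection{A Fibre Product Birational to $X$}
In the rest of this section $V\subset\P^6$ is a complete intersection of three quadrics that is smooth at the fixed points of $\sigma$. Equivalently, the non-Gorenstein points of $X$ have type $\frac12(1,1,1)$.

The involution $\sigma$ acts linearly on $\P^6$. Denote by $x_i$ the coordinates that come from $H^0(X,H)$, and by $y_j$ those of the opposite sign. As $H$ is Cartier, the $y_j$ vanish at all fixed points. Hence $V\cap\{y=0\}$ is finite and $V\cap\{x=0\}$ is empty. This forces four coordinates $x_i$, three coordinates $y_j$, and invariant equations (cf.\ \cite[6.1.5]{Bay}):
\begin{equation}\label{eq2}
P_i(x_0,x_1,x_2,x_3)+Q_i(y_1,y_2,y_3)=0,\qquad i=1,2,3.
\end{equation}
The conics $Q_i$ have no common zero, and the quadrics $P_i$ meet transversally in eight points. For $\lambda\in\P^2$ put
\[
P_\lambda=\sum\lambda_iP_i,\quad Q_\lambda=\sum\lambda_iQ_i,\quad f_4=\det P_\lambda,\quad f_3=\det Q_\lambda,\quad C_d=\{f_d=0\}.
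\]

\begin{lemma}\label{net}
Suppose that a singular member of a net of quadrics is smooth at all base points. Then it has corank $1$ or $2$, and is accordingly a smooth point or a node of the discriminant curve.
\end{lemma}
\begin{proof}
On the singular locus of this member, the other two generators of the net have no common zero. So this locus is a point or a line. The discriminant of the restricted system gives the tangent cone to the discriminant curve. It remains to note that a base point free pencil of binary quadrics has two distinct singular members.
\end{proof}

Thus $C_3$ and $C_4$ are reduced nodal curves. The surface
\[
S=\{w^2=f_4(\lambda)\}\subset\P(1,1,1,2)
\]
is a del Pezzo surface of degree $2$ with at most $A_1$ points. Let $B$ be its minimal resolution and $h\colon B\to\P^2$ the natural map. Then $-K_B\sim h^*L$, where $L$ is a line. Put
\[
T=\{Q_\lambda(y)=0\}\subset\P^2_\lambda\times\P^2_y,\qquad Y=B\times_{\P^2_\lambda}T.
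\]
The threefold $T$ is a $\P^1$-bundle over $\P^2_y$. Hence $T\to\P^2_\lambda$ is a standard conic bundle with degeneration curve $C_3$. Denote its Brauer class by $\alpha$.

\begin{proposition}\label{model}
The threefolds $X$ and $Y$ are birational.
\end{proposition}
\begin{proof}
Move one of the eight points to $(1:0:0:0)$. By transversality, we can choose the coordinates so that $P_i=x_0x_i+R_i(x)$, where now $x=(x_1,x_2,x_3)$. In vector notation, \eqref{eq2} reads
\[
x_0x+R(x)+Q(y)=0.
\]
The cross product $\psi(x)=x\times R(x)$ vanishes at only finitely many points of $\P^2_x$, since $R(x)=-x_0x$ means that $(x_0:x)$ is one of the eight points. The fibre of $\psi\colon\P^2_x\dashrightarrow\P^2_\lambda$ over the generic point is therefore
\[
\lambda\cdot x=\lambda\cdot R(x)=0.
\]
The form $P_\lambda=x_0(\lambda\cdot x)+\lambda\cdot R(x)$ is the orthogonal sum of a hyperbolic plane and the restriction of $\lambda\cdot R$ to $\{\lambda\cdot x=0\}$. So this binary form has discriminant $f_4$ up to squares. Thus $\P^2_x$ is birational to $S$ over $\P^2_\lambda$, and $Y$ is birational to
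\[
Y'=\{\det(x,R(x),Q(y))=0\}\subset\P^2_x\times\P^2_y.
\]

At a general point of $Y'$ there is a unique relation $Q(y)=-ax-bR(x)$. Here $b\neq0$, because the pairs for which $Q(y)$ is proportional to $x$ form a surface. A point $(x_0:x:cy)$ lies on $V$ exactly when $c^2=1/b$ and $x_0=a/b$. So the fibre of the projection $V\dashrightarrow Y'$ over a general point is one orbit of $\sigma$.
\end{proof}

\subsection{The Smooth Case}
\begin{theorem}\label{smooth2}
If $V$ is smooth, then $X$ is not rational.
\end{theorem}
\begin{proof}
By Lemma \ref{net} applied to the net \eqref{eq2}, the curve $C_3\cup C_4$ is nodal. Hence $C_3$ and $C_4$ meet transversally, at smooth points of both. In particular, $B\to S$ is an isomorphism near $\Delta=h^{-1}(C_3)$.

We claim that $Y\to B$ is standard. It is a smooth morphism outside $\Delta$. Over a neighbourhood of $C_3$, the threefold $Y$ is the double covering of $T$ branched in the preimage of $C_4$, which is smooth there by transversality. So $Y$ is smooth. Let $C$ be a component of $C_3$. The residue of $\alpha$ along $C$ defines a non-trivial double covering, unramified at the smooth points of $C_3$. On the other hand, $h^{-1}(C)\to C$ is ramified over $C\cap C_4$. Hence $h^{-1}(C)$ is irreducible and the residue stays non-trivial on it. This proves the claim.

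Every decomposition of $\Delta$ comes from a decomposition of $C_3$ into a line and a conic. These meet in two points outside $C_4$, so \eqref{S} holds. Next,
\[
\Delta=\{f_3=w^2-f_4=0\}\subset\P(1,1,1,2)
\]
has $\omega_\Delta=\O_\Delta(2)$ and $p_a(\Delta)=7$. Its canonical map is the restriction of the embedding of $\P(1,1,1,2)$ in $\P^6$ as the cone over the Veronese surface. This cone is cut out by quadrics, so it contains every line through three points of $\Delta$. But the only lines on the cone are its rulings, and a ruling meets $\Delta$ in at most two points. Now apply Corollary \ref{trisecant} and Proposition \ref{model}.
\end{proof}

\subsection{The Singular Case}
Now let $X$ be terminal, so that $V$ has isolated hypersurface singularities. We keep the assumption that none of them is fixed by $\sigma$.

Each singular point of $V$ is singular on only one quadric of the net. By Lemma \ref{net}, the curve $C_3+C_4$ is therefore reduced. Also, $C_3$ and $C_4$ have no common singular point. Indeed, such a point would give a quadric of rank $3$, whose vertex meets $V$ in a curve of singular points.

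The residue of $\alpha$ along a component of $C_3$ is given by any principal $2\times2$ minor $m$ of $Q_\lambda$ that does not vanish on it. Let $C'$ be the union of the components of $C_3$ on which $mf_4$ is not a square in the function field, and put $d=\deg C'$. Let $\Xi$ be the set of points $p\in C'$ such that either
\begin{itemize}
\item $C_4$ is singular at $p$, or
\item $p$ is a node of $C'$, and one of its branches meets $C_4$ with multiplicity at least~$3$.
\end{itemize}

\begin{theorem}\label{singular}
The threefold $X$ is non-rational if and only if either $d=3$ and $\Xi$ is contained in a line, or $d=2$ and $\Xi$ is empty.
\end{theorem}

For instance, $X$ is rational whenever $C_3$ contains three non-collinear nodes of $C_4$.

\begin{proof}
We use two facts on a standard conic bundle over a rational surface. If $|2K+\Delta|\neq\varnothing$, then it is not rational \cite[Theorem A]{CKPZ}. If $|2K+\Delta|=\varnothing$ and $p_a(\Delta)\neq6$, then it is rational; this is the classical half of Shokurov's conjecture, see \cite[\S1]{Pro}.

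Near a smooth point of $C_3$, the class $\alpha$ is a symbol with one entry a unit. So $h^*\alpha$ is unramified along the $(-2)$-curves $E_p$ over the nodes $p$ of $C_4$. By the definition of $C'$, its ramification curve is
\[
\Delta=h^*C'-\sum_{p\in C'\cap\operatorname{Sing}C_4}E_p.
\]
Over smooth points of $C'$ this curve has multiplicity at most $2$. The same holds over a node $p$ of $C'$, unless $C_4$ meets one branch with multiplicity $k\geq2$.

In that case choose formal coordinates $a,b$ at $p$ with $C'=\{ab=0\}$ and $f_4=b-a^k$. Both residues of $\alpha$ have odd order at $p$, so locally $\alpha=(a,b)$. The functions $a,w$ are coordinates on $B$, and $h^*\alpha=(a,w^2+a^k)$. Blow up this triple point of $\Delta$, and again call the exceptional curve $E_p$. The residue along $E_p$ is the restriction of $(w^2+a^k)/a^2$. It is non-trivial for $k=2$ and trivial for $k\geq3$.

After these blow-ups we get $h_1\colon B_1\to\P^2$ and a ramification curve $\Delta_1\subset B_1$ with at most double points, such that
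\[
2K_{B_1}+\Delta_1\sim(d-2)h_1^*L-\sum_{p\in\Xi}E_p.
\]
Since $d-2\leq1$, the sections of this divisor are the forms of degree $d-2$ vanishing on $\Xi$. Take a standard model over a blow-up $B_2$ of $B_1$, with degeneration curve $\Delta_2$. The pair $(B_1,\frac12\Delta_1)$ is canonical, and $\Delta_2$ is the strict transform of $\Delta_1$ plus some exceptional curves. Hence $2K_{B_2}+\Delta_2$ has the same sections as $2K_{B_1}+\Delta_1$. This gives non-rationality in the stated cases.

In the other cases there are no sections. We have $p_a(h^*C')=d^2-d+1$. None of the above steps increases the arithmetic genus, and each point of $\Xi$ lowers it. Either $d\leq2$, or $d=3$ and $|\Xi|\geq3$. Thus $p_a(\Delta_2)\leq4$, and $X$ is rational.
\end{proof}

\subsection{A Nodal Degeneration}
\begin{proposition}\label{stable2}
Main Theorem \ref{main2} holds for type \textup{ii)}.
\end{proposition}
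\begin{proof}
Every smooth plane quartic is a symmetric $4\times4$ determinant, by a theorem of Hesse (see \cite[\S4]{Bea00}). So the map $(P,Q)\mapsto(f_4,Q)$ is dominant. By Proposition \ref{model}, it suffices to apply Theorem \ref{special} to the family of threefolds $S\times_{\P^2}T$, where $f_4$ runs over all smooth quartics and $Q$ over all base point free nets.

Take $Q$ with $C_3$ smooth, and let $f_4=q^2+lf_3$, where $q$ and $l$ are general forms of degrees $2$ and $1$. The curve $C_4$ is smooth by Bertini's theorem, and is tangent to $C_3$ at six points. The corresponding threefold $Y_0$ is singular only at the nodes of the six conics over them. At such a node, $T$ has local coordinates $q,u,v$ with $f_3=uv$. So $Y_0$ has the ordinary double point $w^2=q^2+luv$.

The preimage of $C_3$ in $S$ consists of the two curves $\Delta_\pm=\{f_3=0,\ w=\pm q\}\cong C_3$. Along each of them the residue of $h^*\alpha$ is a non-trivial \'etale double covering. By the reciprocity law, there is a class $\beta$ with this residue along $\Delta_+$ and no other ramification. As $\beta\neq0$ and $\beta\neq h^*\alpha$, its pull-back to $\CC(Y_0)$ is non-zero.

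The map $Y_0\to S$ is flat, so this pull-back can have a residue only along the divisor over $\Delta_+$. There the double covering splits. Lemma \ref{purity} finishes the proof.
\end{proof}

\section{The Double Covering of a Quadric}\label{quadric}
By \cite[6.1.6]{Bay}, a threefold of type i) is the quotient of
\[
V=\{F_2(x_0,\ldots,x_4)=0,\ w^2=F_4(x_0,\ldots,x_4)\}\subset\P(1^5,2)
\]
by the involution $\sigma$ that changes the signs of $x_3,x_4,w$. Here $F_2$ and $F_4$ are invariant forms of degrees $2$ and $4$.

Consider the open set of pairs $(F_2,F_4)$ for which $V$ is a threefold with eight fixed points, all of them smooth. Blow up the fixed locus in the universal family and divide by $\sigma$. The result is a flat projective family whose fibres are the threefolds $V/\langle\sigma\rangle$ with their eight quotient points resolved. We apply Theorem \ref{special} to this family.

\begin{proposition}\label{stable1}
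Main Theorem \ref{main2} holds for type \textup{i)}.
\end{proposition}
\begin{proof}
The invariant quadrics form a base point free system. Let $F_2,f,g,e$ be general invariant quadrics, put $Q=\{F_2=0\}$, and let $V_0$ be given by $F_4=e^2+fg$. The divisor
\[
\widehat V=\{v^2f+2uve-u^2g=0\}\subset\P^1_{(u:v)}\times Q
\]
is smooth and ample. The formula $w=e+vf/u=ug/v-e$ defines a birational morphism $\widehat V\to V_0$. It is an isomorphism except over the sixteen points $f=g=e=0$, where its fibres are curves. These points are ordinary double points of $V_0$, and none of them is fixed by $\sigma$.

Let $A$ be the hyperplane class and let $D=\{f=w+e=0\}$ be the image of $\{u=0\}$. The Lefschetz theorem gives
\[
\Cl(V_0)=\Pic(\widehat V)=\Z A\oplus\Z D.
\]
Since $D+\sigma(D)=\dv(f)\sim2A$, we have
\begin{equation}\label{cl}
(1-\sigma)\Cl(V_0)=2\Z\,(D-A).
\end{equation}

Put $X_0=V_0/\langle\sigma\rangle$, so that $\CC(V_0)=\CC(X_0)(x_3/x_0)$, and consider
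\[
\beta=(x_3^2/x_0^2,\ f/x_0^2)\in\Br(\CC(X_0)).
\]
The covering $V_0\to X_0$ is \'etale in codimension one. So the residue of $\beta$ along a prime divisor is the class of the restricted covering, multiplied by the order of $f/x_0^2$. This order is odd only along $\pi(D)$, and there the covering splits. Hence all residues are trivial.

Suppose that $\beta=0$. Then $f/x_0^2=\varphi\cdot\sigma(\varphi)$ for some $\varphi\in\CC(V_0)$. The divisor $\dv(\varphi)-D+\dv(x_0)$ is anti-invariant, so it equals $E-\sigma(E)$ for some Weil divisor $E$. Thus $D-A\in(1-\sigma)\Cl(V_0)$, contrary to \eqref{cl}. Therefore $\beta\neq0$, and we conclude by Lemma \ref{purity} and Theorem \ref{special}.
\end{proof}

\section{The Double Covering of $\P^1\times\P^1\times\P^1$}
Let $X$ have type iii). The group $\Pic(V)\cong\Z^3$ is pulled back from $(\P^1)^3$. So $\sigma$ permutes the three pencils, and descends to an involution of $(\P^1)^3$ with a linearisation of $\O(1,1,1)$.

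This involution fixes no surface, as a fixed surface would meet the branch divisor in a curve. If it fixed a curve, it would be conjugate to $(-x,-y,z)$ or $(y,x,-z)$. In both cases the linearisation is trivial along one of the fixed curves, so $\sigma$ would fix a curve. Hence, in suitable affine coordinates,
\begin{equation}\label{eq3}
V=\{w^2=F(x,y,z)\},\qquad\sigma(x,y,z,w)=(-x,-y,-z,w),
\end{equation}
where $F$ is invariant. (Replacing $z$ by $1/z$ switches the sign with which $\sigma$ acts on $w$.) The local equation of the branch surface at each point of $\{0,\infty\}^3$ is even. As this surface is smooth, it avoids these points.

The monomials $1,x^2,y^2,x^2y^2,xy$ embed $\Sigma=(\P^1\times\P^1)/\langle\sigma\rangle$ in $\P^4$ as an intersection of two quadrics with four $A_1$ points.

\subsection{Non-rationality}
\begin{proposition}[{cf.\ \cite[Theorem 6.1]{CKPZ}}]\label{smooth3}
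The threefold $X$ is not rational.
\end{proposition}
\begin{proof}
Write $F=az^2+bz+c$. The projection $V\to\P^1\times\P^1$ is a standard conic bundle with degeneration curve $D=\{b^2=4ac\}$ of degree $(4,4)$. At the four fixed points we have $b=0$ and $ac\neq0$, so $D$ avoids them.

Thus $X\to\Sigma$ is a standard conic bundle over the smooth locus of $\Sigma$, and this locus contains $\Delta=D/\langle\sigma\rangle$. By the reciprocity law, its Brauer class is unramified along the $(-2)$-curves of the minimal resolution of $\Sigma$. So $X$ is birational to a standard conic bundle over this resolution, with degeneration curve $\Delta$.

A decomposition of $\Delta$ gives $D=D_1+D_2$ with invariant $D_i$. Let $(m,n)$ be the degree of $D_1$. Its equation is an eigenvector of $\sigma$ and contains $1$, $x^m$ and $y^n$, so $m$ and $n$ are even. Hence
\[
D_1\cdot D_2=m(4-n)+n(4-m)\geq8,
\]
and \eqref{S} holds.

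The curve $\Delta$ is a complete intersection of three quadrics in $\P^4$, so it is canonically embedded of genus $5$. A line through three of its points would be one of its components. By adjunction it would meet the rest of $\Delta$ in three points, contrary to \eqref{S}. Now apply Corollary \ref{trisecant}.
\end{proof}

Theorem \ref{smooth2}, Proposition \ref{smooth3} and \cite[Main Theorem 2]{Sari} prove Main Theorem \ref{main1}.

\subsection{A Nodal Degeneration}
\begin{proposition}\label{stable3}
Main Theorem \ref{main2} holds for type \textup{iii)}.
\end{proposition}
\begin{proof}
We resolve the quotient points in the family \eqref{eq3} as in Section \ref{quadric}. Let $V_0$ be given by $F=G(x^2,y^2,z^2)$, where
\begin{align*}
G(s,t,u)&=3stu-(st+tu+us)-(s+t+u)+3\\
&=(s-1)(t-1)(u-1)\left(\frac{s+1}{s-1}+\frac{t+1}{t-1}+\frac{u+1}{u-1}\right).
\end{align*}
By the second formula, the only singularity of $\{G=0\}\subset(\P^1)^3$ is a node at $(1,1,1)$. By the first, all eight coefficients are non-zero and the restrictions to the six toric divisors are non-degenerate bilinear forms. So this surface is transversal to all toric boundary strata. Hence the singularities of $V_0$ are eight ordinary double points over $(\pm1,\pm1,\pm1)$, none of them fixed by $\sigma$.

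Put $s=x^2$ and $t=y^2$, so that $\CC(\Sigma)=\CC(s,t,\sqrt{st})$. Write $G=au+c$, where
\[
a=3st-s-t-1,\qquad c=3-s-t-st.
\]
The generic fibre of $X_0=V_0/\langle\sigma\rangle\to\Sigma$ is the conic $w^2=sa\,(z/x)^2+c$, with class $\alpha=(sa,c)$. On the curves $\{a=0\}$ and $\{c=0\}$ in $\Sigma$ we have:
\[
\begin{array}{c|c|c}
\text{curve}&\text{function field}&\text{identity}\\ \hline
a=0&\CC\big(s,\sqrt{s(s+1)(3s-1)}\big)&c=-4(s-1)^2/(3s-1)\\
c=0&\CC\big(s,\sqrt{s(s+1)(s-3)}\big)&a=-4(s-1)^2/(s+1)
\end{array}
\]
So $\alpha$ has the non-trivial residues $3s-1$ and $s(s+1)$ along these two curves.

Let $\beta=(sa,3s-1)$. Along the four toric curves of $\Sigma$ both entries have even order, and on $\{3s=1\}$ the function $sa$ is a non-zero constant. So the only residue of $\beta$ on $\Sigma$ is $3s-1$, along $\{a=0\}$. In particular $\beta\neq0,\alpha$, and $\beta$ stays non-zero over $\CC(X_0)$.

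The fibres of $X_0\to\Sigma$ are curves, and $c=w^2$ is a square on the divisor over $\{a=0\}$. Hence $\beta$ has no residues along the divisors of $X_0$. Apply Lemma \ref{purity} and Theorem \ref{special}.
\end{proof}

Propositions \ref{stable2}, \ref{stable1} and \ref{stable3} prove Main Theorem \ref{main2}.

\subsection{Del Pezzo Surfaces of Degree $4$}
We will find a threefold of type iii) with a special pencil of quartic del Pezzo surfaces, to which the following theorem applies.

\begin{theorem}[{\cite[Corollary 4.3]{TZ}}]\label{tz}
Let $Z$ be a smooth del Pezzo surface of degree $4$ over a field $K$ of characteristic zero, with $Z(K)\neq\varnothing$. If $H^1(K_1,\Pic\overline Z)=0$ for every finite extension $K_1/K$, then $Z$ is stably rational over $K$.
\end{theorem}

We use a known presentation of such surfaces by trace forms, cf.\ \cite{Sko}. Let $K$ be the function field of a complex curve, and let $f\in K[t]$ be monic and separable of degree $r\in\{4,5\}$. Put $A=K[t]/(f)$ and let $\mu\in A$ be the class of $t$. Let $\varepsilon\colon A\to K$ be the coefficient of $\mu^{r-1}$ in the basis $1,\mu,\ldots,\mu^{r-1}$. In this basis the pairing $\varepsilon(vv')$ has determinant $\pm1$.

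Let $\xi\in A^*$ be an element whose norm is a square in $K$. Define $Z(A,\xi)\subset\P^4_K$ by
\[
\varepsilon(\xi v^2)=0,\qquad
\varepsilon(\mu\xi v^2)=\begin{cases}w^2&\text{if }r=4,\\0&\text{if }r=5.\end{cases}
\]
The variables are $(v,w)\in A\oplus K$ in the first case and $v\in A$ in the second.

\begin{lemma}\label{dp4}
The surface $Z=Z(A,\xi)$ is smooth and has a $K$-point. Moreover:
\begin{itemize}
\item[\textup{1)}] each root $\mu_i$ of $f$ gives a quadric cone containing $Z$, whose two rulings correspond to the two square roots of $\xi(\mu_i)$;
\item[\textup{2)}] $K(Z)$ is the function field of a conic over $K(t)$, whose class has residue $\xi$ along $\{f=0\}$ and no other residues on $\mathbb{A}^1_K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q_t=\varepsilon((t-\mu)\xi v^2)$, with $w^2$ added if $r=4$. Since $\varepsilon(v)=\sum v(\mu_i)/f'(\mu_i)$, this pencil is diagonal over $\overline K$ and has five distinct singular members. So $Z$ is smooth. It has a $K$-point $p$ by the Tsen--Lang theorem.

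Let $\varepsilon_i$ be the functional attached to the polynomial $f/(t-\mu_i)$ over $K(\mu_i)$. Then $\varepsilon((\mu-\mu_i)v)=\varepsilon_i(v)$. So the rank $4$ form $q_{\mu_i}$ has discriminant $\pm N_{A/K}(\xi)/\xi(\mu_i)$, which is $\xi(\mu_i)$ up to squares. This proves 1).

The line joining $p$ to a general point of $Z$ lies on exactly one quadric $q_t$. Conversely, a general line through $p$ on $q_t$ meets $Z$ in one more point. So $K(Z)$ is the function field of the conic defined by $q_t$ on $p^\perp/p$. The point $p$ is smooth on every quadric of the pencil. Hence, locally on $\mathbb{A}^1_K$, the form $q_t$ is the sum of a hyperbolic plane and this ternary form. Its determinant has simple zeros at the roots of $f$ and no others. The residues there are the discriminants computed above, which proves 2).
\end{proof}

\subsection{A Stably Rational Example}
We start from a trigonal curve with the double covering given by its discriminant, as in \cite{BCSS}. From now on, $x,y$ are affine coordinates on $\P^2$. Put
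\[
\delta_1=x^2-1,\quad\delta_2=x^2+1,\quad\delta=\delta_1\delta_2,\quad k=x^3+2,\quad n=4x^3+x^2+4,
\]
so that $k^2-n=x^2\delta$. Consider the quartic $C=\{\varphi=0\}$ and the lines $L_i=\{\ell_i=0\}$, where
\begin{gather*}
\varphi=xy^3-6y^2-3x(4x+1)y+2-2x^3-8x^4,\\
\ell_1=y-6x-2,\qquad\ell_2=y+6x+2.
\end{gather*}

\begin{lemma}\label{curve}
The following hold:
\begin{itemize}
\item[\textup{1)}] $C$ is smooth, and the cubic extension $\CC(C)/\CC(x)$ has discriminant $\delta$ up to squares;
\item[\textup{2)}] $L_1\cup L_2$ meets $C$ in eight distinct points;
\item[\textup{3)}] $\dv_C(\delta)=D-2N$, where $D$ consists of two points of $C\cap L_1$ and two points of $C\cap L_2$, and $h^0(N)=h^0(K_C-N)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
With $u=xy-2$ we have
\[
x^2\varphi=u^3-3nu-2nk.
\]
This cubic in $u$ has discriminant $-108x^2n^2\delta$. The polynomials $n$, $k$ and $x\delta$ are pairwise coprime, and $n$ has simple roots. So the cubic is Eisenstein at the three roots of $n$. Hence $C$ is irreducible, and the function $x$ is totally ramified over these roots. It is also ramified over the four roots of $\delta$. By the Hurwitz formula $C$ has geometric genus at least $3$, so it is smooth. This proves 1).

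Assertion 2) follows from
\begin{align*}
\varphi(x,6x+2)&=2\delta_1(104x^2+71x+11),\\
\varphi(x,-6x-2)&=-2\delta_2(112x^2+73x+11).
\end{align*}
Indeed, both polynomials have four simple roots, and they do not vanish at $x=-1/3$, where the two lines meet.

Over a root $a$ of $\delta$, the cubic becomes $(u+k(a))^2(u-2k(a))$. Let $r_a$ and $b_a$ be the points with $u=-k(a)$ and $u=2k(a)$. Substitution gives $b_{\pm1}\in L_1$ and $b_{\pm i}\in L_2$. If $G$ is the polar divisor of $x$, then $\dv(\delta)=D-2N$ with
\[
D=\sum b_a,\qquad N=2G-\sum r_a.
\]
By Riemann--Roch, $H^0(2G)$ has dimension $4$. The cubic equation shows that it contains $u$, so it has the basis $1,x,x^2,u$. As $k$ has degree $3$, no non-zero combination of $1,x,x^2,k$ vanishes at all four roots of $\delta$. Thus $h^0(N)=0$. Since $\deg N=2$, also $h^0(K_C-N)=0$.
\end{proof}

Put $s=\ell_1/\ell_2$, $t=1/\ell_2$ and $K=\CC(s)$. The point $o=L_1\cap L_2$ does not lie on $C$, so $C$ has an equation $f(s,t)$ that is monic of degree $4$ in $t$. Let $A=\CC(C)=K[t]/(f)$. The norm of $\delta\in A$ is a square, because its divisor $s_*(D-2N)$ is even.

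The next step adapts the classical construction of a symmetric matrix from a theta-characteristic without sections, see \cite[\S4]{Bea00}.

\begin{proposition}\label{realise}
There is a threefold $X$ of type \textup{iii)} whose function field is that of the $K$-surface $Z(A,\delta)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a theta-characteristic.} Let $\Gamma\subset\P(1,1,2)$ be the curve $f(z^2,t)=0$. It is the double covering $\rho\colon\Gamma\to C$ branched in $C\cap(L_1\cup L_2)$, so it is smooth of genus $9$. Let $\tau\colon z\mapsto-z$ be the covering involution. Let $\Phi$ be the polar divisor of $z\colon\Gamma\to\P^1$, so that $2\Phi=\rho^*(L_2|_C)$. Write $\rho^*D=2\widetilde D$ and put $E=\widetilde D-\rho^*N$. Then $\dv_\Gamma(\delta)=2E$.

The $\tau$-invariant functions in $H^0(\Gamma,E+2\Phi)$ form the space $H^0(C,L_2|_C-N)$. The anti-invariant ones form $z\cdot H^0(C,D-N)$. As $L_2|_C\sim K_C$ and $D-N\sim N$, both spaces vanish by Lemma \ref{curve}. Since $\deg(E+2\Phi)=8$, the group $H^1$ vanishes too. Therefore $z_*\O(E+2\Phi)\cong\O(-1)^{\oplus4}$, and
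\begin{equation}\label{free}
z_*\O(E+3\Phi)=W\otimes\O_{\P^1},\qquad W=H^0(\Gamma,E+3\Phi)\subset\CC(\Gamma).
\end{equation}

\emph{Step 2: the threefold $V$.} Extend $\varepsilon$ linearly to $\CC(\Gamma)=A\otimes_K\CC(z)$. For $v\in W$ we have $\delta v^2\in H^0(\Gamma,6\Phi)$. As $\Gamma$ is smooth, this means that
\[
\delta v^2=c_0\mu^3+c_2(z)\mu^2+c_4(z)\mu+c_6(z),\qquad\deg c_j\leq j.
\]
So $q_0=\varepsilon(\delta v^2)$ is a quadratic form on $W$ with constant coefficients, and the coefficients of $q_1=\varepsilon(\mu\delta v^2)$ are polynomials of degree at most $2$ in $z$.

The pairing $\varepsilon(vv')$ is perfect on $\CC[z,t]/(f(z^2,t))$, and $\delta$ trivialises $\O(2E)$. By \eqref{free}, the form $q_0$ is therefore non-degenerate. The characteristic polynomial of $\mu$ is $f$, so
\[
\det(tq_0-q_1)=\det(q_0)\,f(z^2,t).
\]

The equation $q_1=0$ defines a surface of degree $(2,2,2)$ in $\P^1\times\{q_0=0\}\cong(\P^1)^3$. We claim that it is smooth. At a singular point $(z_0,v)$, the vector $v$ would lie in the kernel of $t_0q_0-q_1(z_0)$ for some $t_0$, and we would have $q_0(v)=\partial_zq_1(v)=0$. The adjugate matrix at $(z_0,t_0)$ is a multiple of $vv^T$. So both partial derivatives of the determinant would vanish, and $\Gamma$ would be singular. The same argument works in the chart at $z=\infty$. Hence the double covering $V=\{q_0=0,\ w^2=q_1\}$ is smooth.

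\emph{Step 3: the involution.} The space $W$ is $\tau$-stable, and $\delta$ and $\mu$ are $\tau$-invariant. So $\sigma(z,v,w)=(-z,\tau v,w)$ is an involution of $V$.

By \eqref{free}, the space $W$ is the sum of the fibres of $\O(E)$ at the four points where $z=0$. At each of them $\tau$ acts by $(-1)^{\operatorname{ord}E}$, and this order is odd at exactly two of the points. So both eigenspaces of $\tau$ have dimension $2$. They are orthogonal for $q_0$, and hence non-degenerate. Thus $\tau$ has four fixed points on the quadric $\{q_0=0\}$, and $(V,\sigma)$ has the form \eqref{eq3}. So $X=V/\langle\sigma\rangle$ has type iii).

Finally, $W\otimes\CC(z)=\CC(\Gamma)$, and the $\tau$-invariant part of this field is $A$. So the generic fibre of the map $X\to\P^1$ given by $s=z^2$ is $Z(A,\delta)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Take $X$ from Proposition \ref{realise}. By Lemma \ref{dp4}, the field $\CC(X)$ is the function field of a conic over $\CC(s,t)=\CC(\P^2)$. Its class $\alpha$ has residue $\delta$ along $C$, and any other curve along which it ramifies is a line through $o$.

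By the reciprocity law, the residue along such a line has odd order at a point $p\neq o$ exactly when $p\in D$. Each of these lines contains zero or two points of $D$, so the order at $o$ is even. Hence $\alpha$ has residues $\delta,\delta_1,\delta_2$ along $C,L_1,L_2$, and no others.

Now we change the pencil. Put
\[
K'=\CC(x),\qquad A'=K'[y]/(\varphi\ell_1\ell_2)=\CC(C)\times K'\times K',\qquad\xi=(\delta,\delta_1,\delta_2).
\]
The norm of $\xi$ is $\delta^4$, so the surface $Z'=Z(A',\xi)$ is defined. Since $\Br(K')=0$, Faddeev's exact sequence shows that a class in $\Br(K'(y))$ is determined by its residues on $\mathbb{A}^1_{K'}$. Lemma \ref{dp4} now gives $\CC(X)=K'(Z')$.

It remains to check the hypothesis of Theorem \ref{tz} for $Z'$. The Galois group acts on $\Pic\overline{Z'}$ through the group $W(D_5)$, which permutes the five pairs of rulings. Let $c_i$ denote the switch in the $i$-th pair. By Lemma \ref{dp4}, the first three pairs correspond to $\pm\sqrt\delta$ over the three roots of $\varphi$. The last two correspond to $\pm\sqrt{\delta_1}$ and $\pm\sqrt{\delta_2}$. By Lemma \ref{curve}, a Galois element changes the sign of $\sqrt\delta$ exactly when it induces an odd permutation of the roots of $\varphi$. So the action factors through
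\[
\mathfrak G=\langle(123),\ c_1c_2c_3c_4(12),\ c_4c_5\rangle\cong\mathfrak S_3\times\Z/2.
\]
This is the type $I_1$, which is used in \cite{TZ} for cubic hypersurfaces. We verify the cohomological condition directly.

Label the sixteen lines by the even subsets of $\{1,\ldots,5\}$, so that $c_i$ inserts or removes $i$. Two lines meet exactly when the symmetric difference of their labels has four elements. The group $\langle(123)\rangle$ preserves the set of five disjoint lines labelled by the four-element subsets. The Sylow $2$-subgroup $\langle c_1c_2c_3c_4(12),c_4c_5\rangle$ permutes the four disjoint lines
\[
\{1,3\},\quad\{1,4\},\quad\{1,5\},\quad\{1,3,4,5\}.
\]
Contracting these two sets of lines gives $\P^2$ and a del Pezzo surface of degree $8$ respectively. So $\Pic\overline{Z'}$ is a permutation module for both Sylow subgroups of $\mathfrak G$. Hence its first cohomology vanishes for every subgroup of $\mathfrak G$.

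By Theorem \ref{tz}, the surface $Z'$ is stably rational over $\CC(x)$. Therefore $X$ is stably rational over $\CC$.
\end{proof}

\end{document}
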